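\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\mdcut}{\mathsf{Max}\text{-}\mathsf{DICUT}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\maxval}{\mathsf{maxval}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\clip}{\mathsf{clip}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\Exp}{\mathop{\mathbb{E}}}
\newcommand{\Var}{\mathop{\mathrm{Var}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Streaming Algorithms via Reweighted Biases\\ for Maximum Directed Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

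\begin{document}
\maketitle

\begin{abstract}
Saxena, Singer, Sudan, and Velusamy (SODA 2025) showed that the maximum directed
cut value of a graph can be $(1/2-\epsilon)$-approximated in three streaming
settings. For bounded-degree graphs, one pass suffices, with $n^{1-\Omega(1)}$
space in adversarial order and $O(\log n)$ space in random order. For all graphs,
$O(1/\epsilon)$ passes and $O(\log n)$ space suffice. We give a short,
self-contained proof of all three results.

The proof starts from a one-line local algorithm: each vertex repeatedly
recomputes its bias, with every edge weighted by how well it is currently cut.
This is gradient ascent on a concave quadratic, and its analysis is a telescoping
sum. The update does not amplify errors, which gives the multi-pass result. Both
single-pass results follow from one inclusion--exclusion identity and one variance
bound. No colorings, hash functions, linear programs, degree reductions, or
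distributions of neighborhood types are needed.
\end{abstract}

\section{Introduction}

We reprove the three theorems of Saxena, Singer, Sudan, and Velusamy~\cite{SSSV25}
on streaming approximation of the \emph{maximum directed cut} ($\mdcut$) problem.
We first recall the problem and the existing proofs, and then state the results.

\subsection{The $\mdcut$ Problem}

A set $S$ of vertices in a directed graph $G$ cuts the edges that leave $S$. Let
$\maxval_G$ be the largest fraction of the edges that one set can cut. An
\emph{$\alpha$-approximation} is a number between $\alpha\cdot\maxval_G$ and
$\maxval_G$. A streaming algorithm reads the edges one at a time, in one or more
passes, and must output such a number with probability at least $99/100$ while
using little memory. The problem has served as the main test case for streaming
algorithms for constraint satisfaction problems (CSPs).

\subsection{Streaming Algorithms for $\mdcut$ and their Proofs}

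Early algorithms were based on the \emph{bias} of a vertex, which is its
out-degree minus its in-degree, divided by its degree. They reached the ratios
$2/5$~\cite{GVV17}, $4/9$~\cite{CGV20}, and about $0.485$~\cite{SSSV23a,SSSV23b}.
Beating $1/2$ in one pass takes $\Omega(n)$ space in adversarial
order~\cite{KK19} and $\Omega(\sqrt n)$ space in random order~\cite{KKS15}.

The ratio $1/2-\epsilon$ was first reached in~\cite{SSSV25}. That work colors the
graph at random and simulates the distributed form~\cite{CLS17} of the double
greedy algorithm~\cite{BFNS15}. Its single-pass algorithms learn the distribution
of isomorphism types of colored neighborhoods. In adversarial order this is done
by hashing vertices, and in random order by inverting a matrix indexed by types,
following~\cite{MMPS17}. Double greedy is sensitive to sampling error, so the
multi-pass algorithm modifies it, analyzes it again, and tracks a separate error
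parameter for each color.

Later work, listed in Table~\ref{tab:algs}, removes the degree bound in
adversarial order~\cite{Vel25,ABFS26,ABF26} and treats all
CSPs~\cite{STV25,FMW25,ABF26}. These proofs start either from double greedy or
from Yoshida's local solver for the basic linear program~\cite{Yos11}, which in
turn rests on the packing solver of~\cite{KMW06}. The second route was suggested
in~\cite{SSSV25}. It uses the solver as a black box, and it needs a degree
reduction when degrees are unbounded.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c|c|c}
\textbf{Citation} & \textbf{Order} & \textbf{Space} & \textbf{Passes} &
\textbf{Degree} & \textbf{Local algorithm}\\ \hline
\cite{SSSV25} & Adversarial & $n^{1-\Omega(1)}$ & $1$ & Bounded & Double greedy\\
\cite{SSSV25} & Random & $O(\log n)$ & $1$ & Bounded & Double greedy\\
\cite{SSSV25} & Adversarial & $O(\log n)$ & $O(1/\epsilon)$ & Any & Modified double greedy\\
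\cite{STV25} & Adversarial & $o(n)$ & $1$ & Bounded & LP solver\\
\cite{FMW25} & Adversarial & $O(\log n)$ & Constant & Any & LP solver\\
\cite{Vel25} & Adversarial & $n^{1-\Omega(1)}$ & $2$ & Any & Double greedy\\
\cite{ABFS26} & Adversarial & $n^{1-\Omega(1)}$ & $1$ & Any & Modified double greedy\\
\cite{ABF26} & Adversarial & $n^{1-\Omega(1)}$ & $1$ & Any & LP solver\\ \hline
This paper & \multicolumn{4}{c|}{The settings of the first three rows} & Reweighted biases
\end{tabular}
\caption{Streaming $(1/2-\epsilon)$-approximations for $\mdcut$, and the local
algorithm that each one simulates.}
\label{tab:algs}
\end{table}

\subsection{Our Results}

The following three statements are due to~\cite{SSSV25}; our contribution is their
proof. It relies on no outside result beyond elementary probability. Throughout,
$n$ is the number of vertices, and constants in space bounds may depend on
$\epsilon$ and $D$.

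\paragraph{One pass, bounded degree.} The first two theorems differ in the order
of the stream.

\begin{theorem}[Adversarial order]\label{thm:adv}
Fix $D\in\mathbb N$ and $\epsilon>0$. For some $c>0$, one pass in adversarial
order and $O(n^{1-c})$ bits of space suffice to $(1/2-\epsilon)$-approximate
$\maxval_G$ on graphs of maximum degree at most $D$.
\end{theorem}

\begin{theorem}[Random order]\label{thm:rand}
Fix $D\in\mathbb N$ and $\epsilon>0$. One pass in uniformly random order and
$O(\log n)$ bits of space suffice to $(1/2-\epsilon)$-approximate $\maxval_G$ on
graphs of maximum degree at most $D$.
\end{theorem}

\paragraph{Several passes, any degree.} The third theorem assumes nothing about
degrees or order.

\begin{theorem}[Multiple passes]\label{thm:multi}
Fix $\epsilon>0$. Then $\lceil 2/\epsilon\rceil+1$ passes in adversarial order and
$O(\log n)$ bits of space suffice to $(1/2-\epsilon)$-approximate $\maxval_G$ on
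all graphs. For small enough $\epsilon$, the space is at most
$\epsilon^{-16/\epsilon}\log n$.
\end{theorem}

This includes the quantitative form given in~\cite{SSSV25}, which has
$200/\epsilon$ passes and $\epsilon^{-10^5/\epsilon}\log n$ space. We do not
reprove the later extensions in Table~\ref{tab:algs}.

\section{Our techniques}

We keep the plan of~\cite{SSSV25}, which is to estimate the value of the cut found
by a local algorithm. We replace both the local algorithm and the single-pass
estimators.

\paragraph{The local algorithm.} Each vertex holds a number $y_v\in[-1,1]$,
initially $0$. In each round, edge $(u,v)$ gets weight $(1+y_u-y_v)/2$, and each
vertex replaces its number by its bias under these weights, clipped to $[-1,1]$.
After $O(1/\epsilon)$ rounds, $v$ joins the cut with probability $1/2+y_v/4$. The
rounds perform projected gradient ascent on a concave quadratic $F$. This function
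equals the cut value at Boolean points, and everywhere it is at most twice the
value of the rounded cut.

The ingredients are classical. Making a Boolean quadratic concave by adding a
diagonal term goes back to Hammer and Rubin~\cite{HR70}. Our diagonal term is of
the kind used by Ravikumar and Lafferty~\cite{RL06}, whose relaxation was solved by
message passing in~\cite{KZ11}. The rounding rule is the one Trevisan~\cite{Tre98}
used for the linear relaxation of $\mdcut$. The convergence argument is the
standard one for projected gradient methods (see~\cite{BT09}). What we add is the
observation that the quadratic relaxation also rounds with ratio $1/2$. Being
smooth, it can be optimized in a number of rounds that does not depend on the
degrees.

\paragraph{One pass (Theorems~\ref{thm:adv} and~\ref{thm:rand}).} A single pass
has trouble telling whether it has seen \emph{all} of a neighborhood, but it can
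easily certify that a given small subgraph is \emph{present}. So we use
inclusion--exclusion to write the value of the local algorithm as a sum over small
connected subgraphs. We add up the terms that we catch, each divided by its
probability of being caught. The two theorems differ only in the meaning of
``caught'': all edges of the subgraph were sampled, or they arrived in
breadth-first order.

The expansion is the linked-cluster expansion of statistical physics
(see~\cite{SEHH66}). The weighting is that of Horvitz and Thompson~\cite{HT52},
which is applied to subgraph counts in~\cite{KW18} and to whole neighborhoods
in~\cite{SSSV25,ABF26}. Growing a subgraph along a random stream and correcting for
the probability of its arrival order comes from~\cite{MMPS17,PS18}.

\paragraph{Several passes (Theorem~\ref{thm:multi}).} As in~\cite{SSSV25}, we
replace each average over incident edges by an average over a few samples, and we
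spend one pass on each level of the recursion. Our update is $1$-Lipschitz in the
maximum norm, so the expected errors of the rounds simply add.

\subsection{Future directions}

It would be interesting to know whether the Lipschitz update also shortens the
unbounded-degree proofs of~\cite{ABFS26,ABF26}, or helps to remove the degree
bound from Theorem~\ref{thm:rand}. One could also try to save passes with an
accelerated gradient method.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} analyzes the local
algorithm and expands its value. Sections~\ref{sec:adv}, \ref{sec:rand},
and~\ref{sec:multi} prove Theorems~\ref{thm:adv}, \ref{thm:rand},
and~\ref{thm:multi}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

The input $G=(V,E)$ is a loopless directed multigraph with $V\subseteq[n]$ and
$m\ge1$ edges. Parallel edges are distinct elements of $E$, and isolated vertices
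are discarded. The degree $\deg(v)$ counts edges in both directions. As usual, $m$
is at most polynomial in $n$, so that a counter takes $O(\log n)$
bits.\footnote{This is automatic for simple graphs and for bounded-degree graphs.
It is implicit in the multi-pass algorithm of~\cite{SSSV25}, which stores degrees
in $O(\log n)$ bits.}

We write $\Exp_e$ for the average over all edges $e=(u,v)\in E$. For
$y\in[-1,1]^V$, put
\[
\val(y):=\Exp_e\,\cut(y_u,y_v),\qquad\text{where}\quad
\cut(a,b):=\frac{(1+a)(1-b)}4 .
\]
This is the expected fraction of edges cut when each $v$ joins $S$ independently
with probability $(1+y_v)/2$. Hence $\val(y)\le\maxval_G$, with equality for some
$y\in\{\pm1\}^V$, and $\maxval_G\ge\val(0)=1/4$. We use the degree-weighted norm
\[
\norm{y}^2:=\Exp_e\frac{y_u^2+y_v^2}2=\frac1{2m}\sum_{v\in V}\deg(v)\,y_v^2 ,
\]
and $\langle\cdot,\cdot\rangle$ is its inner product. Finally, $\clip(a)$ is the
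point of $[-1,1]$ nearest to $a$.

\subsection{Probability}

Every random variable satisfies $\Exp|X-\Exp X|\le\sqrt{\Var X}$. In particular, if
$X_1,\dots,X_s$ are independent and identically distributed with $|X_i|\le L$, then
\begin{equation}\label{eq:sample}
\Exp\Bigl|\frac1s\sum_{i=1}^sX_i-\Exp X_1\Bigr|\le\frac L{\sqrt s}.
\end{equation}
One pass and $O(\log n)$ bits suffice to draw a uniform edge from $E$, or from the
edges at a given vertex: let the $i$-th candidate replace the current choice with
probability $1/i$. This is \emph{reservoir sampling}~\cite{Vit85}.

\section{Algorithms from reweighted biases}\label{sec:local}

\subsection{The local algorithm}

Let $\sigma(v,e)=1$ if edge $e$ leaves $v$, and $\sigma(v,e)=-1$ if it enters $v$.
For $y\in[-1,1]^V$, define edge weights and \emph{reweighted biases} by
\[
w_y(e):=\frac{1+y_u-y_v}2\quad\text{for }e=(u,v),\qquad\qquad
B(y)_v:=\frac1{\deg(v)}\sum_{e\ni v}\sigma(v,e)\,w_y(e).
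\]
The local algorithm is the iteration
\begin{equation}\label{eq:iter}
y^0:=0,\qquad y^{t+1}_v:=\clip\bigl(B(y^t)_v\bigr).
\end{equation}

\begin{theorem}\label{thm:local}
For every graph $G$ and every $T\ge1$, we have
$\val(y^T/2)\ge\frac12\maxval_G-\frac1{4T}$.
\end{theorem}

For the rest of the paper, fix $\epsilon\in(0,1/2)$ and set
\[
T:=\lceil2/\epsilon\rceil,\qquad \nu:=\val(y^T/2),\qquad \eta:=\epsilon/3200 .
\]
Theorem~\ref{thm:local} reduces our task to estimating $\nu$.

\begin{corollary}\label{cor:wrap}
If a random variable $\hat\nu$ satisfies $\Exp|\hat\nu-\nu|\le\eta$, then
$\hat\nu-\epsilon/16$ is a $(1/2-\epsilon)$-approximation of $\maxval_G$ except
with probability $1/200$.
\end{corollary}

\begin{proof}
By Markov's inequality, $|\hat\nu-\nu|\le\epsilon/16$ except with probability
$1/200$. In that case $\hat\nu-\epsilon/16$ is at most $\nu\le\maxval_G$, and it is
at least $\nu-\epsilon/8\ge\frac12\maxval_G-\epsilon/4\ge(\frac12-\epsilon)\maxval_G$.
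\end{proof}

\subsection{Proof of correctness}

We measure progress by the concave quadratic
\begin{equation}\label{eq:F}
F(y):=\Exp_e\Bigl[\frac12+\frac{y_u-y_v}4-\frac{(y_u+y_v)^2}8\Bigr]
=\frac38+\frac12\Exp_e w_y(e)^2-\frac12\norm y^2 .
\end{equation}
The two forms agree because $(y_u+y_v)^2=2y_u^2+2y_v^2-(y_u-y_v)^2$.

\begin{lemma}[Rounding]\label{lem:round}
We have $F(z)=\val(z)$ for $z\in\{\pm1\}^V$, and $F(y)\le2\val(y/2)$ for
$y\in[-1,1]^V$.
\end{lemma}

\begin{proof}
Expanding the first form of~\eqref{eq:F} gives
\[
F(z)-\val(z)=\Exp_e\frac{2-z_u^2-z_v^2}8=0,\qquad
2\val(y/2)-F(y)=\Exp_e\frac{y_u^2+y_uy_v+y_v^2}8\ge0.\qedhere
\]
\end{proof}

\begin{lemma}[One round]\label{lem:step}
Let $y,z\in[-1,1]^V$, and let $y'_v=\clip(B(y)_v)$ for all $v$. Then
\[
2F(y')-2F(z)\ge\norm{z-y'}^2-\norm{z-y}^2 .
\]
\end{lemma}

\begin{proof}
Fix $y$ and put $\beta:=B(y)$ and $R(z):=\Exp_e(w_z(e)-w_y(e))^2$. Since
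$(a-b)^2/4\le(a^2+b^2)/2$ for all reals $a,b$, we have $0\le R(z)\le\norm{z-y}^2$.
On the edge $(u,v)$,
\[
w_z^2=(w_z-w_y)^2+w_y\cdot(z_u-z_v)+(w_y-w_y^2).
\]
Grouping terms by vertex gives $\Exp_e[w_y(e)(z_u-z_v)]=2\langle\beta,z\rangle$. So
the second form of~\eqref{eq:F} shows that, for every $z$,
\[
2F(z)=\kappa-\norm{z-\beta}^2+R(z),
\]
where $\kappa$ depends only on $y$. For each $v$, either $y'_v=\beta_v$ or $y'_v$
lies between $z_v$ and $\beta_v$. Thus
$\norm{z-\beta}^2\ge\norm{z-y'}^2+\norm{y'-\beta}^2$, and therefore
\[
2F(y')-2F(z)=\norm{z-\beta}^2-\norm{y'-\beta}^2+R(y')-R(z)
\ge\norm{z-y'}^2-\norm{z-y}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Lemma~\ref{lem:step} with $z=y=y^t$ shows that $F(y^t)$ is nondecreasing in $t$.
Now let $z\in\{\pm1\}^V$ be an optimal cut, and sum Lemma~\ref{lem:step} over
$y=y^0,\dots,y^{T-1}$. The right side telescopes, so
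\[
2T\bigl(F(y^T)-F(z)\bigr)\ge-\norm{z-y^0}^2=-1 .
\]
By Lemma~\ref{lem:round}, $2\val(y^T/2)\ge F(y^T)\ge\maxval_G-\frac1{2T}$.
\end{proof}

\subsection{Clusters in bounded-degree graphs}\label{sec:clusters}

In this subsection, $G$ has maximum degree at most $D$. Call two edges adjacent if
they share an endpoint. For $H\subseteq E$, let $\dist_H$ be the resulting distance
between edges of $H$, using only edges of $H$; it may be infinite. The ball
$N(e):=\{g\in E:\dist_E(e,g)\le T\}$ has at most $K:=(2D)^T$ elements.

\begin{definition}[Cluster]
A \emph{cluster} is a pair $(e,H)$ with $e\in H\subseteq E$ and $\dist_H(e,g)\le T$
for all $g\in H$.
\end{definition}

Every cluster $(e,H)$ has $H\subseteq N(e)$. For $e=(u,v)\in J\subseteq E$, let
$f(e,J)\in[0,1]$ be the value of $\cut(y^T_u/2,\,y^T_v/2)$ when~\eqref{eq:iter} is
run on the graph with edge set $J$. Thus $\nu=\Exp_e f(e,E)$. For $e\in H\subseteq
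E$, define
\[
\varphi(e,H):=\sum_{J:\;e\in J\subseteq H}(-1)^{|H\setminus J|}f(e,J).
\]
Both $\varphi(e,H)$ and the property of being a cluster depend only on $e$ and $H$,
and not on the rest of $G$. There are finitely many clusters up to isomorphism, so
their $\varphi$-values are rationals with a constant common denominator. The
estimators below can therefore be evaluated exactly with $O(\log n)$-bit numbers.

\begin{lemma}[Expansion]\label{lem:expand}
For each $e\in E$, the sum of $\varphi(e,H)$ over all clusters $(e,H)$ is $f(e,E)$.
\end{lemma}

\begin{proof}
In the sum of $\varphi(e,H)$ over \emph{all} $H$ with $e\in H\subseteq E$, the
coefficient of $f(e,J)$ is $\sum_{J\subseteq H\subseteq E}(-1)^{|H\setminus J|}$.
This is $1$ if $J=E$ and $0$ otherwise. It remains to show that $\varphi(e,H)=0$
when some $g\in H$ has $\dist_H(e,g)>T$.

In~\eqref{eq:iter}, the values of $y^{t+1}$ at the ends of an edge depend only on
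the edges that meet it and on the values of $y^t$ at their ends. By induction,
deleting an edge at distance more than $t$ from $e$ does not change $y^t$ at the
ends of $e$. For $e\in J\subseteq H\setminus\{g\}$ we have
$\dist_{J\cup\{g\}}(e,g)\ge\dist_H(e,g)>T$, so $f(e,J\cup\{g\})=f(e,J)$. The terms
of $\varphi(e,H)$ thus cancel in pairs.
\end{proof}

The next lemma serves both single-pass algorithms.

\begin{lemma}[Estimator]\label{lem:est}
Give the edges independent random labels. Suppose that each cluster $(e,H)$ is
declared \emph{caught} or not according to the labels on $H$, and that it is caught
with probability $q(e,H)\ge q>0$. Put
\[
Z_e:=\sum_{H:\;(e,H)\text{ is a caught cluster}}\frac{\varphi(e,H)}{q(e,H)},
\qquad Z:=\frac1m\sum_{e\in E}Z_e .
\]
Then $|Z_e|\le4^K/q$. If $m\ge M(q):=\lceil(2K4^K/(q\eta))^2\rceil$, then
$\Exp|Z-\nu|\le\eta/2$.
\end{lemma}

\begin{proof}
There are at most $2^K$ clusters $(e,H)$ for each $e$, and each has
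$|\varphi(e,H)|\le2^K$. This bounds $|Z_e|$. By Lemma~\ref{lem:expand}, $Z_e$ has
mean $f(e,E)$, so $Z$ has mean $\nu$. The variable $Z_e$ depends only on the labels
on $N(e)$, and $N(e)$ meets $N(e')$ for at most $K^2$ edges $e'$. Hence
$\Var Z\le K^2(4^K/q)^2/m\le(\eta/2)^2$.
\end{proof}

Both single-pass algorithms also store the first $M(q)$ edges. If that is the whole
stream, they output $\maxval_G$, found by exhaustive search. This takes
$O(q^{-2}\log n)$ bits and lets us assume that $m\ge M(q)$.

\section{Adversarial order: one pass and sublinear space}\label{sec:adv}

Let $p:=1/\lceil n^{1/(4K)}\rceil$.

\begin{algorithm}[H]
\caption{Estimating $\nu$ in adversarial order}\label{alg:adv}
\begin{algorithmic}[1]
\State Count the edges, and keep each one independently with probability $p$.
\State Abort as soon as more than $100pDn$ edges have been kept.
\State \textbf{return} $\frac1m\sum\varphi(e,H)\,p^{-|H|}$, summed over the
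clusters $(e,H)$ made of kept edges.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Label each edge by whether it is kept, and call $(e,H)$ caught if all of $H$ is
kept. Then $q(e,H)=p^{|H|}\ge q:=p^K\ge2^{-K}n^{-1/4}$. Unless it aborts,
Algorithm~\ref{alg:adv} returns the variable $Z$ of Lemma~\ref{lem:est}. The
expected number of kept edges is $pm\le pDn/2$, so it aborts with probability at
most $1/200$. By Lemma~\ref{lem:est} and Corollary~\ref{cor:wrap}, we obtain a
$(1/2-\epsilon)$-approximation except with probability $1/100$. The space is
$O((pn+q^{-2})\log n)=O(n^{1-1/(5K)})$.
\end{proof}

\section{Random order: one pass and logarithmic space}\label{sec:rand}

We may view the stream as sorted by independent uniform labels from $[0,1]$. Call a
cluster $(e,H)$ caught if the edges $g\in H$ arrive in nondecreasing order of
$\dist_H(e,g)$. This depends only on the labels on $H$. If $H$ has $h_j$ edges at
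distance $j$ from $e$, then
\[
q(e,H)=\frac{h_0!\,h_1!\cdots h_T!}{|H|!}\ge q:=\frac1{K!}.
\]
Let $Z_e$ and $Z$ be as in Lemma~\ref{lem:est}.

\begin{algorithm}[H]
\caption{Computing $Z_e$ for a random edge $e$}\label{alg:rand}
\begin{algorithmic}[1]
\For{$i=1,2,\dots$, with $g$ the $i$-th edge of the stream}
\State With probability $1/i$, set $e\gets g$ and restart the list $C\gets(g)$.
\State Otherwise, append $g$ to $C$ if $\dist_{C\cup\{g\}}(e,g)\le T$.
\EndFor
\State \textbf{return} $\sum\varphi(e,H)/q(e,H)$, summed over the caught clusters
$(e,H)$ with $H\subseteq C$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:grow}
For every fixed order of the stream, Algorithm~\ref{alg:rand} uses $O(\log n)$ bits
and returns $Z_e$ for a uniformly random $e\in E$.
\end{lemma}

\begin{proof}
The final $e$ is a reservoir sample, so it is uniform. We always have
$C\subseteq N(e)$, so $|C|\le K$. The list records the arrival order, so the
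algorithm can tell which clusters inside $C$ are caught.

It remains to check that every caught cluster $(e,H)$ has $H\subseteq C$. We show
by induction on $j$ that each $g\in H$ with $\dist_H(e,g)=j$ enters $C$ on arrival,
at distance at most $j$ from $e$. For $j=0$ this says that $e$ enters $C$. For
$1\le j\le T$, the edge $g$ is adjacent to an edge of $H$ at distance $j-1$. That
edge arrives before $g$ because $(e,H)$ is caught, and the induction hypothesis
applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $\hat\nu$ be the average of $s:=\lceil(2\cdot4^K/(q\eta))^2\rceil$ independent
copies of Algorithm~\ref{alg:rand}, run in parallel. For every fixed order,
Lemma~\ref{lem:grow} and~\eqref{eq:sample} give $\Exp|\hat\nu-Z|\le\eta/2$. Over
the random order, Lemma~\ref{lem:est} gives $\Exp|Z-\nu|\le\eta/2$. So
Corollary~\ref{cor:wrap} applies. Since $s$ and $q$ are constants, the space is
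$O(\log n)$.
\end{proof}

\section{Adversarial order: $O(1/\epsilon)$ passes and logarithmic space}
\label{sec:multi}

Now $G$ is arbitrary. Let $s:=\lceil((T+1)/\eta)^2\rceil=O(\epsilon^{-4})$. The
following procedure is~\eqref{eq:iter} with a sample in place of the average. Every
call uses fresh randomness.

\begin{algorithm}[H]
\caption{$\Est(v,t)$, an estimate of $y^t_v$}\label{alg:multi}
\begin{algorithmic}[1]
\State \textbf{if} $t=0$ \textbf{then return} $0$.
\State Draw $s$ independent uniform edges $e_i=(u_i,v_i)$ from those incident to $v$.
\State $A\gets\frac1s\sum_{i=1}^s\sigma(v,e_i)\cdot
\frac12\bigl(1+\Est(u_i,t-1)-\Est(v_i,t-1)\bigr)$.
\State \textbf{return} $\clip(A)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:err}
For all $v\in V$ and $t\ge0$, we have $\Exp|\Est(v,t)-y^t_v|\le2t/\sqrt s$.
\end{lemma}

\begin{proof}
We use induction on $t$; the case $t=0$ is clear. Let $A'$ be obtained from $A$ by
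replacing each recursive estimate by the true value of $y^{t-1}$. There are $2s$
estimates, each with coefficient $\pm1/(2s)$. Conditioning on the sampled edges and
applying the induction hypothesis gives $\Exp|A-A'|\le2(t-1)/\sqrt s$.

Next, $A'$ is an average of $s$ independent, identically distributed terms with
mean $B(y^{t-1})_v$ and absolute value at most $3/2$. By~\eqref{eq:sample},
$\Exp|A'-B(y^{t-1})_v|\le2/\sqrt s$. Add the two bounds, and note that $\clip$ is
$1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Draw $s$ independent uniform edges $(u_i,v_i)$ from $E$, and put
\[
\hat\nu:=\frac1s\sum_{i=1}^s
\cut\bigl(\tfrac12\Est(u_i,T),\,\tfrac12\Est(v_i,T)\bigr).
\]
With the true values of $y^T$ in place of the estimates, this average would have
expected error at most $1/\sqrt s$ by~\eqref{eq:sample}. On $[-1,1]^2$, the
function $\cut(a/2,b/2)$ is $\frac14$-Lipschitz in each argument. So
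Lemma~\ref{lem:err} gives $\Exp|\hat\nu-\nu|\le(1+T)/\sqrt s\le\eta$, and
Corollary~\ref{cor:wrap} applies.

The first pass draws the $s$ initial edges. For $j=1,\dots,T$, pass $j+1$ draws the
edges for all $(2s)^j$ calls of the form $\Est(\cdot,T+1-j)$, whose vertices are
known from the previous pass. All draws use reservoir sampling. After these $T+1$
passes, we evaluate the recursion from the bottom up.

At most $(2s)^{T+1}$ edges are stored, and every estimate is a multiple of
$(2s)^{-T}$ in $[-1,1]$. The space is therefore $(2s)^{T+1}\cdot O(\log n+T\log s)$,
which is $O(\log n)$. For small enough $\epsilon$ we have $2s\le\epsilon^{-5}$ and
$T+1\le3/\epsilon$, and the space is at most $\epsilon^{-16/\epsilon}\log n$.
\end{proof}

\end{document}
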